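# A short proof of Moser's regularity theorem for BV gradients with finitely many values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\colon\mathbb R^n\to\mathbb R$ have a gradient of locally bounded variation with values in a finite set $A$. Moser proved that if $A$ is affinely independent, then $u$ is piecewise affine outside a closed $\mathcal H^{n-1}$-null set. We give a short proof using monotonicity, slicing by lines and two textbook density theorems. The same proof gives Moser's rectifiability theorem for convex independent sets. With one example added, it also determines exactly which finite sets $A$ force the singular set to be $\mathcal H^{n-1}$-null.

## 1. Introduction

Let $A\subset\mathbb R^n$ be finite. Call a continuous function $u\colon\mathbb R^n\to\mathbb R$ *admissible* if its weak gradient belongs to $BV_{\rm loc}(\mathbb R^n;\mathbb R^n)$ and $\nabla u\in A$ almost everywhere. Such a function is Lipschitz.

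A point $x$ is *regular* if, near $x$, the function $u$ is the minimum or the maximum of two affine functions, possibly equal. The remaining points form the closed *singular set* $\mathcal S(u)$. This is Definition 2 of [M2], with the formula there read, as intended, in coordinates centred at $x$.

The set $A$ is *convex independent* if none of its points lies in the convex hull of the others. It is *affinely independent* if none lies in the affine span of the others.

### Previous results

The best previous results are due to Moser.

**Theorem** ([M2, Theorems 3 and 4]). *Let $u$ be admissible. If $A$ is convex independent, then $\mathcal S(u)$ is countably $\mathcal H^{n-1}$-rectifiable. If $A$ is affinely independent, then $\mathcal H^{n-1}(\mathcal S(u))=0$.*

The second assertion is the main one. It was proved for $n=2$ in [M1] and for all $n$ in [M2]. I know of no other proof.

The proof in [M2] starts from the Federer–Vol'pert structure theorem and reduces to the case of a regular simplex. By smooth approximation and Jacobian computations, it shows that almost all sections of the graph of $u$ by certain hyperplanes are graphs of admissible functions of $n-1$ variables. It then proves an $\varepsilon$-regularity theorem by induction on $n$, using sharp estimates for the measure of the edges of the graph. Finally it applies that theorem to blow-ups at jump points.

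### What is new

The main contribution of this note is a proof that needs none of those steps. It works under a weaker hypothesis. Call $A$ *neighbourly* if, for all distinct $a,b\in A$, the cone
$$
C_{ab}=\{\xi\in\mathbb R^n:\ a\cdot\xi=b\cdot\xi,\ \text{ and }\ a\cdot\xi<c\cdot\xi\ \text{ for all }c\in A\setminus\{a,b\}\}
$$
is nonempty. Geometrically, any two points of $A$ are the endpoints of an edge of its convex hull. We have
$$
\text{affinely independent}\ \Longrightarrow\ \text{neighbourly}\ \Longrightarrow\ \text{convex independent}.
$$
For the first implication, let $\xi$ be the gradient of an affine function equal to $0$ at $a,b$ and to $1$ on the rest of $A$. For the second, take $\xi\in C_{ab}$ and a small $\varepsilon>0$. Then $a$ is the unique minimiser on $A$ of $c\mapsto c\cdot(\xi+\varepsilon(b-a))$.

The following statement therefore contains both of Moser's assertions.

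**Theorem 1.** *Let $u$ be admissible, and let $\Sigma\supset\mathcal S(u)$ be the closed set of points that have no neighbourhood on which $u$ is affine.*

*(a) If $A$ is convex independent, then $\Sigma$ has locally finite $\mathcal H^{n-1}$-measure and is covered, up to an $\mathcal H^{n-1}$-null set, by countably many hyperplanes.*

*(b) If $A$ is neighbourly, then $\mathcal H^{n-1}(\mathcal S(u))=0$.*

Compared with the statements in [M2], part (a) has hyperplanes in place of Lipschitz hypersurfaces, and part (b) allows arbitrarily large sets $A$ when $n\ge4$. For example, every finite subset of the curve $(t,t^2,t^3,t^4)$ is neighbourly, as the polynomials $(t-s_1)^2(t-s_2)^2$ show. Section 4, which is not needed for Theorem 1, shows that the hypothesis in (b) is necessary unless $A$ lies on a line.

The idea of the proof is that $u$ has only countably many affine pieces. Hence the kinks of $u$ along typical lines fall into countably many classes, each lying in a hyperplane. Almost every kink lies between two others of its own class, and monotonicity forces the same kink on a whole neighbourhood.

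The use of monotonicity along a cone comes from [M2, Proposition 5]. Lemma 2 and Step 1 below are a streamlined form of that argument and are proved here in full. Steps 2 and 3 are new and replace Sections 2 and 4–7 of [M2]. The use of density points in Step 3 resembles the folklore proof that a monotone subset of Euclidean space has null boundary.

## 2. Standard tools

We write $|E|$ for Lebesgue measure and $B_r(x)$ for an open ball. Fix a Borel representative $f\colon\mathbb R^n\to A$ of $\nabla u$, and put $\mu=|Df|$. Besides the theorems of Fubini and Rademacher and the Lebesgue density theorem, we use two textbook facts.

**Slicing** ([AFP, Theorems 3.103 and 3.107]). Let $e$ be a unit vector. Measure sets of lines parallel to $e$ by Lebesgue measure on $e^\perp$. For almost every such line $L$, the restriction $f|_L$ is in $BV_{\rm loc}(L)$, and for every Borel set $G$,
$$
|D_ef|(G)=\int |D(f|_L)|(G\cap L)\,dL. \tag{1}
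$$

Since $A$ is finite, such a restriction agrees almost everywhere with a step function having locally finitely many jumps. The integrand in (1) is the sum of the sizes of the jumps located in $G$. Moreover, on almost every line, the Lipschitz function $u|_L$ has derivative $e\cdot f$ almost everywhere. We always discard the null set of lines on which these properties fail.

**Density comparison** ([AFP, Theorem 2.56]). Let $G$ be a Borel set and $\theta>0$. If $\mu(B_r(x))\ge\theta r^{n-1}$ for all $x\in G$ and $r>0$, then
$$
\mathcal H^{n-1}(G)\le c_n\,\theta^{-1}\mu(G), \tag{2}
$$
where $c_n$ depends only on $n$. This holds for every Radon measure $\mu$.

## 3. Proof of Theorem 1

If $A$ lies on a line $a+\mathbb Re$, then $u(x)=a\cdot x+h(e\cdot x)$, where $h'$ is a step function with locally finitely many jumps. In this case $\Sigma$ is a locally finite union of hyperplanes and $\mathcal S(u)=\emptyset$. So we may assume that $n\ge2$ and $\#A\ge3$. Let $\gamma>0$ be the least distance between distinct points of $A$.

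In both (a) and (b), the set $A$ is convex independent. Each $a\in A$ can thus be strictly separated from the other points, so the cone
$$
C_a=\{\xi\in\mathbb R^n:\ a\cdot\xi\le c\cdot\xi\ \text{ for all }c\in A\}
$$
has nonempty interior.

**Lemma 2.** *Let $\ell$ be an affine function with gradient $a\in A$. If $u=\ell$ at two points $p$ and $q$, then $u=\ell$ on $(p+C_a)\cap(q-C_a)$.*

*Proof.* Put $v=u-\ell$. For $\xi\in C_a$ we have $\xi\cdot\nabla v\ge0$ almost everywhere. By mollification, $v(x)\le v(x+\xi)$ for every $x$. So for $z$ in the stated set, $0=v(p)\le v(z)\le v(q)=0$. ∎

### Step 1. On $\Sigma$, the measure $\mu$ controls $\mathcal H^{n-1}$

Choose unit vectors $\omega_a$ and a number $R\ge2$ such that $B_2(R\omega_a)\subset C_a$ for all $a\in A$.

Let $x\in\Sigma$ and $r>0$. For some $a\in A$, the set $E=B_r(x)\cap\{f=a\}$ has measure at least $|B_r(x)|/\#A$. By Fubini's theorem, the lines parallel to $\omega_a$ that meet $E$ in positive length form a set of measure at least $|E|/(2r)$.

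Let $L$ be such a line. Pick $y\in L\cap E$ and put
$$
p=y-Rr\omega_a,\qquad q=y+Rr\omega_a .
$$
The open segment $(p,q)$ contains $L\cap E$ and lies in $B_{(R+1)r}(x)$.

We claim that $f|_L$ has a jump in this segment. Otherwise $f=a$ almost everywhere on it, so $u$ agrees at $p$ and $q$ with an affine function $\ell$ of gradient $a$. By Lemma 2, $u=\ell$ on
$$
(p+C_a)\cap(q-C_a)\supset B_{2r}(y)\supset B_r(x),
$$
which contradicts $x\in\Sigma$.

Every jump has size at least $\gamma$, so (1) gives
$$
\mu\bigl(B_{(R+1)r}(x)\bigr)\ge\frac{\gamma|E|}{2r}\ge\frac{\gamma\,|B_1(0)|}{2\,\#A}\,r^{n-1}.
$$
By (2), there is a constant $M$ such that
$$
\mathcal H^{n-1}(G)\le M\mu(G)\qquad\text{for every Borel set }G\subset\Sigma. \tag{3}
$$
In particular, $\Sigma$ has locally finite $\mathcal H^{n-1}$-measure, and $|\Sigma|=0$.

### Step 2. Countably many classes of kinks cover almost all of $\Sigma$

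Let $\mathcal P$ be the set of affine functions that agree with $u$ on some open ball. Their gradients lie in $A$. The set $\mathcal P$ is countable, since it suffices to consider balls with rational centre and radius.

Fix a basis of $\mathbb R^n$ consisting of unit vectors $e$ such that $e\cdot(a-b)\ne0$ for all distinct $a,b\in A$. For $e$ in this basis, $\ell,m\in\mathcal P$ with different gradients, and rational $\delta>0$, define
$$
K(e,\ell,m,\delta)=\{x:\ u=\ell\text{ on the segment }[x-\delta e,x],\ \ u=m\text{ on the segment }[x,x+\delta e]\}.
$$
This is a closed subset of the hyperplane $\{\ell=m\}$. There are countably many such sets. Let $N$ be the Borel set of points of $\Sigma$ that belong to none of them. We show that $\mathcal H^{n-1}(N)=0$.

Fix a basis vector $e$. Since $|\Sigma|=0$, almost every point $z\in\mathbb R^n$ has a neighbourhood on which $u$ equals some $\ell\in\mathcal P$ with $\nabla\ell=f(z)$. By Fubini's theorem, on almost every line $L$ parallel to $e$, this holds for almost every $z\in L$.

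Take such a line, and an open interval $I\subset L$ on which the step function $f|_L$ has a constant value $a$. Then some $\ell\in\mathcal P$ with gradient $a$ agrees with $u$ at a point of $I$. As $u-\ell$ has derivative zero along $I$, we get $u=\ell$ on $\overline I$. Applying this on the two sides of a jump shows that every jump of $f|_L$ belongs to some $K(e,\ell,m,\delta)$.

Thus almost no line parallel to $e$ has a jump in $N$, and (1) gives $|D_ef|(N)=0$. The vectors $e$ form a basis, so $\mu(N)=0$. By (3), $\mathcal H^{n-1}(N)=0$. This proves (a).

### Step 3. Density points of each class are regular

Now let $A$ be neighbourly. Fix $K=K(e,\ell,m,\delta)$, and put $H=\{\ell=m\}$, $a=\nabla\ell$ and $b=\nabla m$. By Step 2 and the Lebesgue density theorem in $H$, it suffices to show that every point $x$ at which $K$ has density one in $H$ is regular.

The cone $C=C_{ab}$ is contained in $C_a\cap C_b$. It is nonempty and relatively open in $(a-b)^\perp=H-x$. Hence each of $x-C$ and $x+C$ occupies a fixed positive fraction of every ball of $H$ centred at $x$. Since $x$ is a density point, there exist
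$$
p\in K\cap(x-C),\qquad q\in K\cap(x+C).
$$
The set $V=(p+C)\cap(q-C)$ is then an open neighbourhood of $x$ in $H$.

Let $0\le t\le\delta$. By the definition of $K$, we have $u=\ell$ at $p-te$ and $q-te$, and $u=m$ at $p+te$ and $q+te$. Lemma 2 gives
$$
u=\ell\ \text{ on }V-te,\qquad u=m\ \text{ on }V+te .
$$
Since $e$ is transversal to $H$, the set $V+(-\delta,\delta)e$ is a neighbourhood of $x$ in $\mathbb R^n$. In it, $u=\ell$ on one side of $H$ and $u=m$ on the other. As $\ell-m$ changes sign across $H$, either $u=\min\{\ell,m\}$ or $u=\max\{\ell,m\}$ throughout this neighbourhood. So $x$ is regular, which proves (b). ∎

## 4. The hypothesis is sharp

**Theorem 3.** *For a finite set $A\subset\mathbb R^n$, the following are equivalent.*

*(i) $\mathcal H^{n-1}(\mathcal S(u))=0$ for every admissible $u$.*

*(ii) $A$ is neighbourly or lies on a line.*

Moser gave planar examples in which (i) fails, including one with $A$ convex independent; see [M1] and the introduction of [M2]. The construction below inserts small pyramids, a standard device in the theory of differential inclusions.

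*Proof.* Section 3 shows that (ii) implies (i). Suppose that (ii) fails, and let $P$ be the convex hull of $A$. We count $P$ as one of its own faces.

*Choice of a face.* We claim that there are distinct $a,b\in A$ whose midpoint lies in the relative interior of a face $F$ of $P$ of dimension $d\ge2$. A face containing the midpoint also contains $a$ and $b$. So if the claim were false, any two points of $A$ would lie on a common edge. If some point of $A$ were not a vertex, it would lie on only one edge, and that edge would contain all of $A$. If all points of $A$ were vertices, $A$ would be neighbourly, because each edge is the set of minimisers on $P$ of a linear function. Both alternatives give (ii), so the claim holds.

Replace $A$ by $A\cap F$, whose convex hull is $F$. Translating $A$ amounts to adding a linear function to $u$. After a translation and a rotation, we may therefore assume that $A\subset\mathbb R^d$, that $b=-a$, and that $0$ is interior to the convex hull of $A$ in $\mathbb R^d$.

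Let $H=a^\perp\subset\mathbb R^d$. Fix a compact set $T\subset H$ that is nowhere dense in $H$ and has $\mathcal H^{d-1}(T)>0$. It suffices to construct an admissible $u$ on $\mathbb R^d$ with $T\subset\mathcal S(u)$. Indeed, extended to be constant in the other variables, it is singular on $T\times\mathbb R^{n-d}$.

*Construction.* Put
$$
u_0(x)=|a\cdot x|,\qquad g(x)=\min_{c\in A}c\cdot x .
$$
Since $0$ is interior to the convex hull of $A$, there is $\kappa>0$ with $g(x)\le-2\kappa|x|$ for all $x$. The function
$$
w=\max\{u_0,\kappa+g\}-u_0
$$
vanishes outside $B_{1/2}(0)$ and has finitely many polyhedral affine pieces. Hence $\nabla w\in BV$.

Choose distinct points $x_j\in H\setminus T$ whose set of accumulation points is $T$. To do so, add for each $k\ge1$ a finite subset of $H\setminus T$ within Hausdorff distance $1/k$ of $T$. Each $x_j$ is isolated among these points, so there are radii $0<r_j\le2^{-j}$ for which the balls $B_{r_j}(x_j)$ are disjoint. Define
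$$
u(x)=u_0(x)+\sum_j r_j\,w\Bigl(\frac{x-x_j}{r_j}\Bigr).
$$
The series converges uniformly. The series of gradients converges in $BV$, since its $j$th term has norm $O(r_j^{d-1})$ and $d\ge2$. Outside the balls, $\nabla u=\nabla u_0\in\{a,b\}$ almost everywhere. In $B_{r_j}(x_j)$, since $a\cdot x_j=0$, we have
$$
u(x)=\max\{u_0(x),\ \kappa r_j+g(x-x_j)\}.
$$
So $\nabla u\in A$ almost everywhere, and $u$ is admissible.

Near $x_j$ we have $u(x)=\kappa r_j+g(x-x_j)$, which has a strict maximum at $x_j$. In dimension $d\ge2$, a minimum or maximum of two affine functions has no strict local maximum, because it is affine along every line orthogonal to the difference of the two gradients. Thus every $x_j$ is singular. Since $\mathcal S(u)$ is closed, it contains $T$. ∎

## References

[AFP] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford Mathematical Monographs, Oxford University Press, 2000.

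[M1] R. Moser, *Structure and rigidity of functions in $BV^2_{\rm loc}(\mathbb R^2)$ with gradients taking only three values*, Proc. London Math. Soc. **116** (2018), no. 4, 813–846.

[M2] R. Moser, *Regularity of gradient vector fields giving rise to finite Caccioppoli partitions*, arXiv preprint, January 2022.
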